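# The maximal number of singular points of surfaces and even-dimensional hypersurfaces in characteristic 2

Claude

*Autonomous unpublished manuscript*

**Abstract.** In characteristic 2, the maximal number of singular points of a normal surface of degree $d$ in $\mathbb P^3$ is exactly $\lceil (d-1)^3/2\rceil$. More generally, for odd $n$, the maximum for hypersurfaces in $\mathbb P^n$ with isolated singularities is $\lceil (d-1)^n/2\rceil$. The extremal hypersurfaces are nodal, their dual variety lies in a hyperplane, and they form one irreducible family. We also find the exact maximum for surfaces whose dual does not lie in a plane, and the exact maximal number of cusps in characteristic 3 in every degree and dimension.

## 1. Introduction

Let $k$ be an algebraically closed field of characteristic $p>0$. Throughout, $X=V(F)\subset\mathbb P^n$, with $n\ge2$, is a hypersurface of degree $d\ge3$ with finitely many singular points. For $n=3$ this means that $X$ is a normal surface. We write $F_i=\partial F/\partial x_i$.

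A point of $X$ has *type $A_m$* if it has a formal equation $Q(u_1,\dots,u_{n-1})+z^{m+1}$, where the quadratic form $Q$ is nondegenerate, meaning that its polar bilinear form is. For $p=2$ this requires $n$ odd. Points of type $A_1$ and $A_2$ are *nodes* and *cusps*.

We call $X$ *strange* if $\sum v_iF_i=0$ for some $v\in\mathbb P^n$, called a *vertex*. Equivalently, the dual variety of $X$ lies in a hyperplane. The point $(1:0:\dots:0)$ is a vertex exactly when $F\in k[x_0^p,x_1,\dots,x_n]$.

### Previous results

It is a classical problem to find the maximal number of singular points, or of nodes, of a surface of degree $d$. Over $\mathbb C$ the maximal number of nodes is known only for $d\le6$. It is 31 for quintics (Beauville [Be]) and 65 for sextics (Barth [Ba], Jaffe–Ruberman [JR]). For larger $d$ there are the upper bounds of Varchenko [V] and of Miyaoka [M], the latter being $\frac49d(d-1)^2$.

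Catanese [C] poses the problem over any algebraically closed field. In characteristic 2 the following was known.

* For cubics the maximum is 4.
* For quartics it is 14, by Catanese and Schütt [CS2]. They show that the 14-nodal quartics with planar dual give a 24-dimensional component of the variety of 14-nodal quartics. Whether all 14-nodal quartics have planar dual is left open in [C].
* A quartic whose resolution is not a supersingular K3 surface has at most 12 singular points [CS3].
* For $d\ge5$, the degree formula for the Gauss map gives the upper bound $\frac12d(d-1)^2$. To my knowledge no exact value was known.

### New results

**Theorem 1.** *Let $p=2$, let $n\ge3$ be odd, and put $N=\lceil (d-1)^n/2\rceil$.*

(a) *$X$ has at most $N$ singular points.*

(b) *If $X$ has $N$ singular points, then $X$ is strange and all its singular points are nodes.*

(c) *A general form of degree $d$ in $k[x_0^2,x_1,\dots,x_n]$ defines a hypersurface whose singular locus consists of $N$ nodes.*

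(d) *The hypersurfaces with exactly $N$ singular points form an irreducible family of dimension*
$$n-1+\sum_{j=0}^{\lfloor d/2\rfloor}\binom{d-2j+n-1}{n-1}.$$

For $(n,d)=(3,4)$, part (b) answers the question in [C].

**Theorem 2.** *Let $p=2$. The maximal number of singular points of a normal surface of degree $d$ in $\mathbb P^3$ that is not strange is exactly*
$$\tfrac12(d-1)(d^2-3d+3)\quad(d\text{ odd}),\qquad \tfrac12\,d\,(d^2-4d+6)\quad(d\text{ even}).$$

In particular, every normal quartic with at least 13 singular points is strange. The table compares these values with the complex ones, for which see [La].

| $d$ | 3 | 4 | 5 | 6 | 7 | 8 | 9 | 10 |
|---|---|---|---|---|---|---|---|---|
| maximum, $p=2$ | 4 | 14 | 32 | 63 | 108 | 172 | 256 | 365 |
| not strange, $p=2$ | 3 | 12 | 26 | 54 | 93 | 152 | 228 | 330 |
| nodes over $\mathbb C$ | 4 | 16 | 31 | 65 | 99–104 | 168–174 | 226–246 | 345–360 |

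The maximum in characteristic 2 exceeds Miyaoka's bound for every $d\ge10$.

The method also works in other characteristics.

**Theorem 3.** *Let $q=p^e$ with $e\ge1$ and $q\le d$, and assume $n$ is odd if $p=2$. Let $r\in\{0,\dots,q-1\}$ be the residue of $d$ modulo $q$, and assume $r=0$ or $p\nmid r$. The maximal number $\nu$ of points of type $A_{q-1}$ on $X$ satisfies*
$$\frac{(d-1)^n-(r-1)^n}{q}\ \le\ \nu\ \le\ \frac{(d-1)^n+1}{q}.$$
*The lower bound is the exact value if $r\le2$. It is also the exact value if $n=3$, $q=p$ and $(d-1)(d-2)\ge(r-1)^3$.*

*In particular, in characteristic 3 the maximal number of cusps is $\lfloor((d-1)^n+1)/3\rfloor$ for all $n\ge2$ and $d\ge3$.*

We do not determine the maximal number of nodes when $n$ is even or $p$ is odd.

### The method

We take three ideas from [CS2]:

* count singular points by their multiplicities in a scheme cut out by partial derivatives;
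* use Euler's relation to count the critical points of a form of even degree;
* look for examples among hypersurfaces with degenerate dual.

Catanese and Schütt use two partial derivatives, and close the remaining gap with genus one fibrations on K3 surfaces, which confines the argument to quartics. We use all the partial derivatives. For $p=2$ and $n$ odd, each singular point still has multiplicity at least 2 in the resulting scheme. We then bound the length of this scheme by restricting to a smooth hyperplane section.

For odd $d$ the resulting upper bound is just Bézout's theorem. Over $\mathbb C$, the same number was obtained topologically by Bruce [Br].

From now on, $a=d-1$.

## 2. Local preliminaries

If $f$ is a local equation of $X$ at $P$, the *Tjurina number* $\tau_P$ is the colength of the ideal generated by $f$ and its partial derivatives. The sum $\tau(X)=\sum_P\tau_P$ is the length of the scheme $V(F,F_0,\dots,F_n)$. If $q$ is a power of $p$, a point of type $A_{q-1}$ has $\tau_P=q$.

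We use the standard splitting lemma, which holds in every characteristic.

**Splitting lemma.** *Let $g\in k[[u_1,\dots,u_m,t]]$ with $g(u,0)=Q(u)+(\text{higher terms})$ and $Q$ nondegenerate. Let $u(t)$ be the solution of $\partial g/\partial u=0$ with $u(0)=0$. Then a coordinate change fixing $t$ takes $g$ to $Q(u)+h(t)$, where $h(t)=g(u(t),t)$.*

Indeed, after translating by $u(t)$, the difference $g-h-Q$ lies in $(u)^2(u,t)$. Since the polar form of $Q$ is nondegenerate, this difference can be removed degree by degree by substitutions in $u$.

**Lemma 2.1.** *Let $p=2$, let $n\ge3$ be odd, and let $P$ be a singular point of $X$. Then $\tau_P\ge2$. If $\tau_P=2$ and $X$ is strange, then $P$ is a node.*

*Proof.* Let $f$ be the equation of $X$ in an affine chart centred at $P$. The polar form of the quadratic part of $f$ is alternating on a space of odd dimension. So its radical has odd dimension $c$. The Tjurina algebra has embedding dimension $c$, hence $\tau_P\ge1+c\ge2$.

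Suppose $\tau_P=2$. Then $c=1$, and in suitable linear coordinates the quadratic part is $Q(u)+\alpha z^2$ with $Q$ nondegenerate. Let $\beta$ be the coefficient of $z^3$ in $f$. In the splitting lemma we have $u(z)\in(z^2)$, so
$$h=\alpha z^2+\beta z^3+\cdots.$$
Since $2=\tau_P=\dim k[[z]]/(h,h')$, we have $(\alpha,\beta)\ne(0,0)$.

Now let $O$ be a vertex. If $O\ne P$, choose the chart so that $O$ is at infinity. Then a nonzero constant vector field kills $f$. It lies in the radical, so it is a multiple of $\partial/\partial z$, and therefore $\beta=0$.

If $O=P$, all monomials of $f$ have degree congruent to $d$ modulo 2. The quadratic part is nonzero, so there is no cubic part, and again $\beta=0$.

Hence $\alpha\neq0$ and $h=\eta z^2$ for a unit $\eta$. Write $Q=u_1u_2+\dots+u_{n-2}u_{n-1}$. Dividing the equation by $\eta$ and absorbing $\eta^{-1}$ into $u_1,u_3,\dots$ gives $Q+z^2$. ∎

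## 3. The bound on the total Tjurina number

Put $\varepsilon=1$ if $p\mid d$ and $n$ is odd, and $\varepsilon=0$ otherwise. Let $R=k[x_1,\dots,x_n]$.

**Lemma 3.1.** *Let $\Phi\in R_d$ define a smooth hypersurface in $\mathbb P^{n-1}$. Put $J=(\Phi_1,\dots,\Phi_n)$ and $B=R/(J,\Phi)$. Then*
$$\dim_kB\le a^n+\varepsilon .$$
*If $p\mid d$, then $J$ defines a finite scheme $T$ of length $(a^n-(-1)^n)/d$. If in addition $n$ is odd, then $J$ is saturated.*

For $p=2$ and $n=3$, the length of $T$ is the number of "strange points" computed in [CS2].

*Proof.* If $p\nmid d$, then $\Phi\in J$ by Euler's relation. So the $\Phi_i$ form a regular sequence, and $\dim B=a^n$.

Assume $p\mid d$, and put $m=n-1$. On $\mathbb P^m$ we have the Euler sequence
$$0\to\Omega^1(d)\to\mathcal O(a)^{n}\to\mathcal O(d)\to0. \tag{1}$$
Since $\sum x_i\Phi_i=0$, the gradient of $\Phi$ is a section of the rank $m$ bundle $\Omega^1(d)$. Its zero scheme $T$ is defined by $J$. By smoothness $T$ misses the hypersurface $V(\Phi)$, so $T$ is finite. The section is therefore regular, and the length of $T$ is $c_m(\Omega^1(d))$. By (1), this is the coefficient of $t^m$ in $(1+at)^n/(1+dt)$:
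$$c_m(\Omega^1(d))=\sum_{j=0}^{m}\binom nj a^j(-d)^{m-j}=\frac{a^n-(-1)^n}{d}. \tag{2}$$

Let $J^{\rm sat}=\bigoplus_tH^0(\mathcal I_T(t))$. We claim that
$$J^{\rm sat}=J\ \text{ for $n$ odd},\qquad \dim_k J^{\rm sat}/J\le1\ \text{ for $n$ even}. \tag{3}$$

If $n=2$, then $(\Phi_1,\Phi_2)=(x_2K,-x_1K)$ for some form $K$. So $J^{\rm sat}=(K)$, and (3) holds.

Let $n\ge3$. The Koszul resolution of the section is
$$0\to\mathcal K_m\to\dots\to\mathcal K_1\to\mathcal I_T\to0,\qquad \mathcal K_j=\textstyle\bigwedge^j(\Omega^1(d))^\vee\cong\Omega^{m-j}(n-jd). \tag{4}$$
Line bundles on $\mathbb P^m$ have no $H^1$. So the dual of (1) shows that the image of $H^0(\mathcal K_1(t))$ in $H^0(\mathcal I_T(t))$ is $J_t$. Splitting (4) into short exact sequences gives
$$\dim (J^{\rm sat}/J)_t\le\sum_{j=2}^m h^{j-1}\big(\Omega^{m-j}(n-jd+t)\big).$$

For $0<i<m$, the number $h^i(\mathbb P^m,\Omega^l(s))$ is 1 if $(l,s)=(i,0)$ and is 0 otherwise. This is Bott's formula, which follows from the exterior powers of the Euler sequence in any characteristic. A nonzero term thus requires $j-1=m-j$, that is $j=n/2$, and then occurs for one value of $t$ only. This proves (3).

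The ring $R/J^{\rm sat}$ is Cohen–Macaulay of dimension one, and $\Phi$ is a nonzerodivisor on it. Hence
$$\dim_k R/(J^{\rm sat},\Phi)=d\cdot\operatorname{length}T=a^n-(-1)^n.$$
By (3), $\dim B=a^n+1$ for $n$ odd and $\dim B\le a^n$ for $n$ even. ∎

By Bertini's theorem, a general hyperplane section of $X$ is smooth. Take any smooth hyperplane section, and choose coordinates in which it is given by $x_0=0$. Put
$$\Phi=F|_{x_0=0},\qquad G=F_0|_{x_0=0}\in R_a,$$
and let $J$ and $B$ be as in Lemma 3.1.

**Proposition 3.2.** *We have*
$$\tau(X)\le a^n+\varepsilon-\dim_k GB. \tag{5}$$
*If $\tau(X)=a^n+\varepsilon$, then $X$ is strange.*

*Proof.* Let $I=(F,F_0,\dots,F_n)$ and $M=k[x_0,\dots,x_n]/I$. Then $\dim M_t=\tau(X)$ for $t\gg0$, and $M/x_0M=B/GB$. Let $M'\subset M$ be the kernel of multiplication by $x_0$. For each $t$ there is an exact sequence
$$0\to M'_{t-1}\to M_{t-1}\xrightarrow{x_0}M_t\to(B/GB)_t\to0 .$$
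Summing dimensions over $t$ gives
$$\tau(X)=\dim B-\dim GB-\dim M'.$$
With Lemma 3.1 this proves (5).

If $\tau(X)=a^n+\varepsilon$, then $GB=0$ and $M'=0$. Since $\deg G=a<d$, the first condition gives $G=\sum_{i\ge1}c_i\Phi_i$ with $c_i\in k$. So
$$F_0-\sum_{i\ge1} c_iF_i=x_0K$$
for a form $K$ of degree $a-1$. The second condition gives $K\in I$. But $I$ is generated in degrees at least $a$, so $K=0$. Thus $X$ is strange. ∎

## 4. Strange hypersurfaces and the proof of Theorem 1

Let $q$ and $r$ be as in Theorem 3, with $n$ odd if $p=2$. Let $W$ be the space of forms of degree $d$ in $k[x_0^q,x_1,\dots,x_n]$, and let $O=(1:0:\dots:0)$.

**Proposition 4.1.** *For general $F\in W$, the singular locus of $V(F)\setminus\{O\}$ consists of exactly $(a^n-(r-1)^n)/q$ points, all of type $A_{q-1}$. If $r\le1$, then $O$ is not a singular point of $V(F)$.*

*Proof.* **The type of the singularities.** Fix $P\ne O$, say with $x_n(P)\neq0$. In the chart $x_n=1$, use the coordinates $z=x_0-x_0(P)$ and $u_i=x_i-x_i(P)$ for $1\le i<n$. Since $z^q=x_0^q-x_0(P)^q$, the space $W$ becomes the space of all polynomials $f=g(u,z^q)$ of degree at most $d$.

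The point $P$ is singular exactly when the coefficients of $1,u_1,\dots,u_{n-1}$ vanish. These are $n$ independent linear conditions. Call $P$ *bad* if, in addition, the coefficient $c$ of $z^q$ vanishes or the quadratic part $Q$ of $g(u,0)$ is degenerate.

This is a further proper closed condition, because $d\ge q\ge2$ and nondegenerate quadratic forms in $n-1$ variables exist. So the forms for which $P$ is bad have codimension at least $n+1$ in $W$. As $P$ varies in dimension $n$, a general $F$ has no bad point.

At a singular point that is not bad, the splitting lemma takes $g(u,t)$ to $Q(u)+h(t)$, with $h=ct+\cdots$ and $c\neq0$. Since $k$ is perfect, $h(z^q)=\tilde z^{\,q}$ for a new coordinate $\tilde z$. So the point has type $A_{q-1}$. It is isolated, with Tjurina number $q$. Hence $X=V(F)$ has finitely many singular points, and the number of those different from $O$ is $(\tau(X)-\tau_O)/q$.

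**The count when $p\nmid r$.** Here $p\nmid d$ and $F_0=0$. So the singular scheme is the complete intersection $F_1=\dots=F_n=0$, and $\tau(X)=a^n$.

The equation at $O$ begins with a general form of degree $r$ in $x_1,\dots,x_n$. If $r=1$, then $O$ is a smooth point. If $r\ge2$, the partial derivatives of that form are a regular sequence of forms of degree $r-1$. In both cases $\tau_O=(r-1)^n$.

**The count when $r=0$.** Here $O\notin X$, and projection from $O$ is a finite map $\pi:X\to\mathbb P^{n-1}$ of degree $d$. We have $F_0=0$ and $\sum_{i\ge1}x_iF_i=0$. So $(F_1,\dots,F_n)$ is a section of the rank $n-1$ bundle $\pi^*(\Omega^1(d))$, and its zero scheme is the singular scheme of $X$. This scheme is finite and $X$ is Cohen–Macaulay. By (2),
$$\tau(X)=d\cdot c_{n-1}(\Omega^1(d))=a^n-(-1)^n. \qquad∎$$

**Proof of Theorem 1.** For $p=2$ and $n$ odd we have $a^n+\varepsilon=2N$. Lemma 2.1 and Proposition 3.2 give
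$$2\,\#\operatorname{Sing}X\le\tau(X)\le2N,$$
which is (a).

If equality holds, then $X$ is strange by Proposition 3.2, and every singular point has $\tau_P=2$. Lemma 2.1 gives (b).

Part (c) is Proposition 4.1 with $q=2$.

For (d), consider the pairs $(v,[F])$ with $\sum v_iF_i=0$. They form a projective bundle over $\mathbb P^n$ with fibre $\mathbb P(W)$. By (b) and (c), the extremal hypersurfaces form a dense constructible subset of its image in the space of hypersurfaces. So they form an irreducible family. Its dimension is $n+\dim W-1$, the stated number, provided an extremal $X$ has only one vertex.

Suppose instead that $X$ has a line $\ell$ of vertices. At a singular point outside $\ell$, take a chart with $\ell$ at infinity. Two independent constant vector fields then kill the equation, which is impossible at a node. So all $N$ nodes lie on $\ell$. Since $N>a$, every $F_i$ vanishes on $\ell$. So does $F$, which has $N$ double zeros there. Thus $\ell\subset\operatorname{Sing}X$, a contradiction. ∎

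**Example.** In characteristic 2, the quintic
$$x^5+y^5+xyt^3+z^4t+z^2t^3=0$$
has no singular point with $t=0$. For $t=1$ its singular points are given by $y=x^4$, $x^{16}=x$ and $z^4+z^2=x^5$. There are $16\cdot2=32$ of them, and they are nodes by Theorem 1(b).

## 5. Surfaces that are not strange

In this section $n=3$.

**Proposition 5.1.** *If $X\subset\mathbb P^3$ is not strange, then*
$$\tau(X)\le a^3-a^2+a+3\varepsilon .$$

*Proof.* We may assume that $X$ is singular. By (5), it suffices to show that for a general plane section
$$\dim GB\ge a(a-1)-2\varepsilon. \tag{6}$$

**Step 1: for a general plane, $G\notin J$.** Let $\mathcal L\cong\mathbb P^3$ be the linear system spanned by $F_0,\dots,F_3$. If $G\in J$, some member of $\mathcal L$ contains the plane $x_0=0$. The planes contained in members of $\mathcal L$ form a closed set. So it suffices to show that not every plane is contained in a member.

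We first check that the image of the rational map given by $\mathcal L$ has dimension at least 2. It is enough to show that, for a smooth plane section, $(\Phi_1:\Phi_2:\Phi_3)$ is dominant onto $\mathbb P^2$.

If $p\nmid d$, this map is a finite morphism. If $p\mid d$, the ideal $\mathcal I_T$ is locally generated by two elements. So two general linear combinations of the $\Phi_i$ generate it at every point of $T$. Their intersection has length $a^2$, whereas $T$ has length $a^2-a+1$. They therefore have a common zero outside $T$, which proves dominance.

The base locus of $\mathcal L$ meets $X$ in a finite set, so it has dimension at most 1. Bertini's irreducibility theorem [J, Théorème 6.3] says that, for a morphism from an irreducible variety to projective space with image of dimension at least 2, the preimage of a general hyperplane is irreducible. It holds in every characteristic. Hence a general member of $\mathcal L$ has irreducible support.

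Suppose every plane lies in a member of $\mathcal L$. The closed set of pairs (plane, member containing it) then has dimension at least 3, and it has finite fibres over $\mathcal L$. So every member contains a plane. By irreducibility, a general member is an $a$-fold plane, and hence so is every member. Since every plane occurs, $x_0^a,\dots,x_3^a$ lie in the span of the $F_i$. Then $X$ is smooth, a contradiction.

**Step 2: $G\cdot R_{2a-3}\ne0$ in $B$.** If $p\nmid d$, then $B=R/J$ is a complete intersection with socle degree $3a-3$. The claim follows from Step 1 and Gorenstein duality.

Let $p\mid d$. The resolution (4) reads
$$0\to\mathcal O(1-2a)\to\Omega^1(2-a)\to\mathcal I_T\to0. \tag{7}$$
It has two consequences.

(i) *The restriction $R_{2a-3}\to H^0(\mathcal O_T(2a-3))$ is surjective.* This holds because $H^1(\Omega^1(a-1))=0$ and $H^2(\mathcal O(-2))=0$.

(ii) *A form of degree $2a-4$ that vanishes on a subscheme $T'\subset T$ of colength one vanishes on $T$.* This is the Cayley–Bacharach property, and we recall the usual argument (cf. [HL, Theorem 5.1.1]). If it failed, the map $H^1(\mathcal I_T(2a-4))\to H^1(\mathcal I_{T'}(2a-4))$ would be injective. By Serre duality, (7) would then be pulled back from an extension $\mathcal E$ of $\mathcal I_{T'}$ by $\mathcal O(1-2a)$. The torsion-free sheaf $\mathcal E$ would contain the bundle $\Omega^1(2-a)$ with colength one. This is impossible, since $\mathcal E\subset\mathcal E^{\vee\vee}=\Omega^1(2-a)$.

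Now suppose $GR_{2a-3}\subset J+\Phi R_{2a-4}$. On $T$, the form $\Phi$ is invertible. The form $G$ is nonzero on $T$, by Step 1 and because $J$ is saturated. By (i), every element of the nonzero $H^0(\mathcal O_T)$-submodule
$$(G/\Phi)\,H^0(\mathcal O_T(2a-3))\subset H^0(\mathcal O_T(2a-4))$$
is the restriction of a form of degree $2a-4$. This module contains a submodule of length one. A form restricting to its generator contradicts (ii).

**Step 3: proof of (6).** For $\varepsilon=0$, this step is a known case of the Cayley–Bacharach problem in $\mathbb P^3$; see [GK]. We treat both cases together.

Put $\sigma=2a-3$. By Step 2 there is a linear functional $\lambda$ on $B_{3a-3}$ such that $\varphi(g)=\lambda(Gg)$ is a nonzero functional on $R_\sigma$. Define a homogeneous ideal $\mathfrak b$ by
$$\mathfrak b_i=\{g\in R_i:\ \varphi(gR_{\sigma-i})=0\},$$
and put $h_i=\dim(R/\mathfrak b)_i$. Then $h_i=h_{\sigma-i}\ge1$ for $0\le i\le\sigma$. The ideal $\mathfrak b$ contains the annihilator of $G\in B$. Therefore $\mathfrak b\supset(J,\Phi)$, and
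$$\dim GB\ge\sum_i h_i=2\sum_{i=0}^{a-2}h_i.$$
In particular, the forms in $\mathfrak b_{a+\varepsilon}$ have no common zero in $\mathbb P^2$. We claim that
$$h_i\ge\min(i+1,\ a-1-\varepsilon)\qquad(0\le i\le a-2). \tag{8}$$
Summing (8) gives (6).

To prove (8), suppose $c=h_i\le i$. We use two standard theorems [BH, Theorems 4.2.10 and 4.3.3].

* Macaulay: the Hilbert function of a graded quotient of $R$ that has value $c\le i$ in degree $i$ is nonincreasing from degree $i$ on.
* Gotzmann: if in addition the ideal is generated in degree $i$ and the value in degree $i+1$ is again $c$, then the value is $c$ in all degrees $\ge i$.

Since $h_{\sigma-i}=c$ and $\sigma-i\ge i+1$, Macaulay's theorem gives $h_{i+1}=c$. Let $\mathfrak c\subset\mathfrak b$ be the ideal generated by $\mathfrak b_i$. Then $\dim(R/\mathfrak c)_{i+1}$ is at least $h_{i+1}=c$, and at most $c$ by Macaulay. By Gotzmann, $\dim(R/\mathfrak c)_j=c$ for all $j\ge i$.

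So $\mathfrak c$ defines a subscheme $Z\subset\mathbb P^2$ of length $c$. Its saturated ideal satisfies $\dim(R/I_Z)_j=c$ for $j\ge c-1$. Hence $(I_Z)_\sigma=\mathfrak c_\sigma\subset\mathfrak b$.

Choose $g\in\mathfrak b_{a+\varepsilon}$ that vanishes at no point of $Z$. If $\sigma-a-\varepsilon\ge c-1$, multiplication by $g$ maps $(R/I_Z)_{\sigma-a-\varepsilon}$ isomorphically onto $(R/I_Z)_\sigma$. Then $R_\sigma\subset\mathfrak b$, contradicting $\varphi\ne0$. So $c\ge\sigma-a-\varepsilon+2=a-1-\varepsilon$, which proves (8). ∎

For the examples we need a simple count on curves. In characteristic 2, a form $\Psi$ of degree $2s$ has a well-defined differential $\mathrm d\Psi\in H^0(\Omega^1(2s))$, which does not change when a square is added to $\Psi$.

**Lemma 5.2.** *Let $p=2$. Let $C$ be an integral curve in projective space, $\Delta\subset C$ a finite set, $\Psi$ a form of degree $2s>0$, and $U$ a general form of degree $s$. Then $\Psi+U^2$ has no zero in $\Delta$. It has exactly $s\deg C$ distinct zeros on $C$ if $\mathrm d\Psi$ restricts to zero on the smooth part of $C$, and exactly $2s\deg C$ otherwise.*

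*Proof.* The first assertion is clear. Enlarge $\Delta$ to contain the singular points of $C$.

In the first case, $\Psi=\psi^2$ for a section $\psi$ of $\mathcal O(s)$ on the normalization. A double zero of $\psi+U$ at a given smooth point imposes two independent conditions on $U$. So for general $U$ all zeros of $\psi+U$ are simple.

In the second case, add to $\Delta$ the finitely many zeros of $\mathrm d\Psi$ on the smooth part of $C$. Then all zeros of $\Psi+U^2$ are simple. ∎

**Proof of Theorem 2.** We have
$$a^3-a^2+a=(d-1)(d^2-3d+3),\qquad a^3-a^2+a+3=d(d^2-4d+6).$$
So the upper bounds follow from Lemma 2.1 and Proposition 5.1. It remains to attain them. Let $\Lambda=\{x_0=x_1=0\}$ and $\Lambda'=\{x_2=x_3=0\}$.

**Even degree $d=2s$.** Let $F=\Psi+U^2$, where $U$ is general of degree $s$ and
$$\Psi=x_0x_1x_2^{d-2}+x_0^{d-2}x_2x_3+x_0x_1^{d-3}x_2x_3 .$$
The gradient of $F$ is $(x_1K,\ x_0K,\ x_3L,\ x_2L)$, where
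$$K=x_2(x_2^{d-3}+x_1^{d-4}x_3),\qquad L=x_0(x_0^{d-3}+x_1^{d-3}).$$
The forms $K$ and $L$ are coprime of degree at least 2. So the four partial derivatives are linearly independent.

The gradient vanishes exactly on $\{K=L=0\}\cup\Lambda\cup\Lambda'$. The surface $L=0$ consists of $d-2$ distinct planes through $\Lambda$, none of which contains $\Lambda'$. On each of them, $K$ cuts out a reduced curve of degree $d-2$ that does not contain $\Lambda$. So the zero set of the gradient is a curve whose reduced degree is $(d-2)^2+2$.

Apply the first case of Lemma 5.2 to each component, with $\Delta$ the set of its intersections with the other components. It follows that $V(F)$ has exactly $s(d^2-4d+6)$ singular points.

**Odd degree $d=2s+1$.** Put $K=x_2^{d-2}+x_3^{d-2}$ and
$$F=x_0x_1K+x_2U^2+x_3Y^2,$$
where $U$ is a general form of degree $s$ and $Y$ is a general form of degree $s$ in the ideal $(x_0,x_1)$. The gradient is
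$$\big(x_1K,\quad x_0K,\quad U^2+x_0x_1x_2^{2s-2},\quad Y^2+x_0x_1x_3^{2s-2}\big).$$
In a linear relation among these four forms, the monomials with all exponents even give a relation between $U^2$ and $Y^2$. So the last two coefficients vanish, and then so do the first two. Thus the partial derivatives are linearly independent.

Since $d$ is odd, the singular points are the zeros of the gradient. On $\Lambda$ these are the $s$ zeros of $U$. The others lie on the $2s-1$ planes $\Pi_\zeta=\{x_3=\zeta x_2\}$ with $\zeta^{d-2}=1$. On $\Pi_\zeta$ the singular points are given by
$$Y+\zeta^{s-1}U=0,\qquad U^2+x_0x_1x_2^{2s-2}=0.$$

Let $C\subset\Pi_\zeta$ be the curve given by the first equation. The only constraint on the restrictions of $Y+\zeta^{s-1}U$ and $U$ to $\Pi_\zeta$ is the ratio of their values at the point $\Lambda\cap\Pi_\zeta$. Rescaling an equation does not change its curve. So $(C,U|_{\Pi_\zeta})$ is a general pair consisting of a plane curve of degree $s$ and a form of degree $s$.

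In particular, $C$ is smooth and misses $\Lambda$. The form $x_0x_1x_2^{2s-2}$ has a simple zero on $C$, so its differential is not identically zero there. By Lemma 5.2, the plane $\Pi_\zeta$ contains exactly $2s^2$ singular points, none on the line $\Lambda'$ common to these planes. The total is
$$s+(2s-1)\,2s^2=\tfrac12\,a(a^2-a+1). \qquad∎$$

## 6. Proof of Theorem 3

The lower bound is Proposition 4.1. Each point of type $A_{q-1}$ has Tjurina number $q$, so Proposition 3.2 gives the upper bound.

The lower bound is an integer, and the two bounds differ by $(1+(r-1)^n)/q$. For $r\le2$ this difference is less than 1. Indeed, if $p$ is odd it is at most $2/3$. If $p=2$, then $n$ is odd and $r\in\{0,1\}$, so it is at most $1/2$. Hence the lower bound is exact. Taking $q=3$ gives the statement about cusps.

Finally, let $n=3$, $q=p$, $r\ge3$ and $a(a-1)\ge(r-1)^3$. Then $p\nmid d$. If $X$ is not strange, Proposition 5.1 gives
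$$\tau(X)\le a^3-a(a-1)\le a^3-(r-1)^3.$$

If $X$ is strange, we may assume $F\in k[x_0^p,x_1,x_2,x_3]$. The vertex $O$ then has multiplicity at least $r\ge3$, so it is not of type $A_{p-1}$. Its Tjurina ideal is generated by $F_1,F_2,F_3$, each of order at least $r-1$ at $O$. So $\tau_O\ge(r-1)^3$, while $\tau(X)\le a^3$.

In both cases, the points of type $A_{p-1}$ contribute at most $a^3-(r-1)^3$ to $\tau(X)$. Each contributes $p$, which gives the result. ∎
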